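\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sch}{\mathscr{S}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{A_a^{\varphi_1,\varphi_2}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Amb}{Amb}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rems}{\noindent\textsl{REMARKS:}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine which operators are equal to time-frequency localization
operators. An operator is a localization operator with Schwartz windows
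and a bounded symbol if and only if it is smooth under phase-space
translations. In particular, these operators form an inverse-closed
algebra, and every pseudodifferential operator of H\"ormander class
$S^m_{1,0}$ is an anti-Wick operator for a suitable window, with no
remainder. The localization operators with windows in $M^1$ and symbols in
$M^\infty$ span exactly Sj\"ostrand's class. For square-integrable windows
and symbols in $L^p$, the critical amount of smoothness is
$2d\max(1/p,1-1/p)$. The main tool is a construction of Schwartz windows
whose ambiguity function has no zeros and decays as slowly as the Schwartz
class permits.
\end{abstract}

\title{The Exact Range of Time-Frequency Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Which operators on $L^2(\rd)$ are time-frequency localization operators?
Write $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ for $z=(x,\xi)\in\rdd$. The
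localization operator with symbol $a$ and windows $\vf_1,\vf_2$ is
\[
\loc f=\int_{\rdd}a(z)\,\langle f,\pi(z)\vf_1\rangle\,\pi(z)\vf_2\,dz .
\]
If $\vf_1=\vf_2$, then non-negative symbols give non-negative operators.
The Gaussian window yields the anti-Wick quantization.

Bayer and Gr\"ochenig \cite{BG} asked how large the range of
$a\mapsto\loc$ is and how it depends on the windows. They proved that the
range is dense in the Schatten classes if the short-time Fourier transform
of the windows has no zeros. Related Tauberian theorems are found in
\cite{We,KLSW,LS}, and the closure in the operator norm is described in
\cite{Xia,Fu}. These results concern the closure of the range. For the
Gaussian window the range itself is thin. It contains only operators with
an entire Weyl symbol, and products of Gaussian localization operators may
fail to be of the same form \cite{Co}. Accordingly, the symbolic calculus of
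localization operators works with remainder terms \cite{Sh,CG06}.

In this paper we describe the range itself. Let $\sch^p$ be the Schatten
class for $1\le p<\infty$, and put $\sch^\infty=B(L^2(\rd))$. We call $T$
\emph{smooth in $\sch^p$} if $z\mapsto\pi(z)T\pi(z)^*$ is a $C^\infty$ map
from $\rdd$ to $\sch^p$.

\begin{theorem}\label{main}
Let $1\le p\le\infty$. The following are equivalent for a bounded operator
$T$ on $L^2(\rd)$.

(i) $T=A_a^{\vf,\vf}$ for some $\vf\in\cS(\rd)$ and $a\in L^p(\rdd)$.

(ii) $T=\loc$ for some $\vf_1,\vf_2\in\cS(\rd)$ and some $a$ in the
modulation space $M^{p,\infty}(\rdd)$.

(iii) $T$ is smooth in $\sch^p$.

(iv) The Weyl symbol of $T$ and all its derivatives are in $L^p(\rdd)$.

\noindent For countably many such operators the window in (i) can be chosen
to be the same.
\end{theorem}

The equivalence of (iii) and (iv) is known; see \cite{Cor,FvL}. The new
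assertion is that these conditions imply (i). Since (iii) is preserved by
sums, products, adjoints and inverses, we obtain a calculus without
remainders.

\begin{corollary}\label{algebra}
The localization operators with Schwartz windows and bounded symbols form a
$*$-algebra that is inverse-closed in $B(L^2(\rd))$. It consists precisely
of the pseudodifferential operators of class $S^0_{0,0}$.
\end{corollary}

The same method shows that every operator with Weyl symbol in
$S^m_{1,0}$, in a Shubin class, or in $\cS(\rdd)$ equals $A_a^{\vf,\vf}$ with
$\vf\in\cS(\rd)$ and $a$ in the same class (Theorem~\ref{factor}). A
Schwartz window must depend on the operator. However, one explicit window
of polynomial decay represents all smooth operators at once
(Theorem~\ref{fixed}).

Two further window classes are used in \cite{BG}, namely $M^1$ and $L^2$.
For $M^1$ we identify the linear span of the range. The case $p=\infty$ of
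the next statement is Sj\"ostrand's class.

\begin{theorem}\label{sjo}
Let $1\le p\le\infty$. An operator has its Weyl symbol in $M^{p,1}(\rdd)$ if
and only if it is a finite sum of localization operators with windows in
$M^1(\rd)$ and symbols in $M^{p,\infty}(\rdd)$. The number of terms can be
bounded in terms of $d$ alone.
\end{theorem}

For windows in $L^2$ finitely many derivatives suffice, and we find the
critical number. Let $G_s$, $s>0$, be the Bessel kernel on $\rdd$. The
operators with $s$ derivatives in $\sch^p$ are
\[
\sch^p_s=\Big\{\int_{\rdd}G_s(z)\,\pi(z)X\pi(z)^*\,dz:\ X\in\sch^p\Big\}.
\]

\begin{theorem}\label{sharp}
For $1\le p\le\infty$ put $s_p=2d\max(1/p,\,1-1/p)$.

(i) For every $\eps>0$ there are $\vf_1,\vf_2\in L^2(\rd)$ such that, for all
$p$, every $T\in\sch^p_{s_p+\eps}$ equals $\loc$ for a unique
$a\in L^p(\rdd)$.

(ii) If $\vf_1,\vf_2\in L^2(\rd)$ and
$\sch^p_s\subseteq\{\loc:a\in L^p(\rdd)\}$, then $s\ge s_p$. For $p\ge2$ the
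inequality is strict.

(iii) There is an operator in $\sch^\infty_{2d}$ that is not a localization
operator with a bounded symbol for any pair of windows in $L^2(\rd)$.
\end{theorem}

For the windows in (i), every continuous operator from $\cS$ to $\cS'$ is a
localization operator with a unique tempered symbol
(Corollary~\ref{all}). This includes the Fourier transform, whose distance
from all localization operators with bounded symbols is at least one
\cite{BG}.

To recover the symbol of a localization operator one has to divide by the
ambiguity function $\Amb(\vf_2,\vf_1)$. Density requires information only on
its zeros, whereas equality requires lower bounds. Theorem~\ref{main} rests
on the following construction.

\begin{theorem}\label{window}
Let $h\ge0$ be a function on $\rdd$ with $\sup_z(1+|z|)^Nh(z)<\infty$ for all
$N$. Then there is $\vf\in\cS(\rd)$ such that $\Amb(\vf,\vf)$ has no zeros
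and $|\Amb(\vf,\vf)|\ge h$ everywhere.
\end{theorem}

The hypothesis on $h$ is necessary, because the ambiguity function of a
Schwartz window is a Schwartz function.

The closest predecessor of Theorem~\ref{window} is the work of
Gr\"ochenig, Jaming and Malinnikova \cite{GJM}. They found non-Gaussian
windows with zero-free ambiguity functions, among them
$t^ne^{-t}\mathbf 1_{(0,\infty)}$ and $\exp(t-e^t)$. We take from them the
use of one-sided windows and of Macdonald's function. The ambiguity
functions of their examples decay at least exponentially in some
direction, which is too fast for our purpose.

Theorem~\ref{main} is also related to the factorization theorems of
Dixmier and Malliavin \cite{DM}, Petzeltov\'a and Vrbov\'a \cite{PV}, and
Voigt \cite{Vo}. They supply the idea of dividing by a slowly decaying
function adapted to the data. Here the factor has to be the Wigner
distribution of a single function, and this nonlinear constraint is the
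main difficulty. Exact representations of other kinds use infinite sums of
Gabor multipliers \cite{Gr11}, or the Gaussian window with symbols far
outside the usual classes \cite{To21}.

Section~2 fixes the notation and reduces the problem to a deconvolution.
Section~3 contains the proof of Theorem~\ref{window}. Windows in $\cS$ and
$M^1$ are treated in Section~4, and windows in $L^2$ in Section~5.

\section{Prerequisites}

\subsection{Wigner Distribution and Ambiguity Function}

We write $\jp z=(1+|z|^2)^{1/2}$, and $T_z$ for translation by $z$. On
$\rdd$ we use the symplectic Fourier transform
\[
\widehat F(z)=\int_{\rdd}F(w)e^{-2\pi i[z,w]}\,dw,\qquad
[(x,\xi),(y,\eta)]=\xi\cdot y-x\cdot\eta .
\]
The \emph{spectrum} of $F$ is $\supp\widehat F$. The short-time Fourier
transform is $V_gf(z)=\langle f,\pi(z)g\rangle$. It satisfies
$\|V_gf\|_2=\|f\|_2\|g\|_2$. The Wigner distribution is
\[
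W(f,g)(x,\xi)=\int f(x+\tfrac t2)\overline{g(x-\tfrac t2)}
e^{-2\pi i\xi\cdot t}\,dt,
\]
and the ambiguity function is $\Amb(f,g)=\widehat{W(f,g)}$, that is,
\begin{equation}\label{amb}
\Amb(f,g)(x,\xi)=e^{-\pi ix\cdot\xi}\int f(t+x)\overline{g(t)}
e^{-2\pi i\xi\cdot t}\,dt .
\end{equation}
Both transforms respect tensor products. Let
$\gamma(t)=2^{d/4}e^{-\pi|t|^2}$ and
$\rho(x,\xi)=e^{-\pi ix\cdot\xi}\pi(x,\xi)$. Then
\begin{equation}\label{gauss}
\Amb(\rho(k)\gamma,\gamma)(z)=e^{\pi i[k,z]}e^{-\pi|z-k|^2/2}.
\end{equation}

\subsection{Weyl Symbols and Schatten Classes}

The Weyl symbol $\sigma$ of $T:\cS\to\cS'$ is defined by
$\langle Tf,g\rangle=\langle\sigma,W(g,f)\rangle$. The symbol of
$\pi(z)T\pi(z)^*$ is $T_z\sigma$. The symbol of $\loc$ is
\[
a*W(\vf_2,\vf_1).
\]
Let $\Sigma^p$ be the space of Weyl symbols of operators in $\sch^p$, with
the norm of $\sch^p$. Then $\Sigma^2=L^2$, the space $\cS(\rdd)$ is
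continuously embedded in $\Sigma^1$, and $W(f,g)\in\Sigma^1$ for
$f,g\in L^2$. Werner's convolution inequalities \cite{We,LS} state that
\begin{equation}\label{young}
\begin{gathered}
\|k*\sigma\|_{\Sigma^p}\le\|k\|_1\|\sigma\|_{\Sigma^p},\qquad
\|a*\sigma'\|_{\Sigma^p}\le\|a\|_p\|\sigma'\|_{\Sigma^1},\\
\|\sigma*\sigma'\|_p\le\|\sigma\|_{\Sigma^p}\|\sigma'\|_{\Sigma^1}.
\end{gathered}
\end{equation}
These convolutions are commutative and associative.

\subsection{Modulation Spaces}

Fix $\eta\in C_c^\infty(\rdd)$ with $\sum_{k\in\bZ^{2d}}T_k\eta=1$, and let
$\sigma_{(k)}$ have Fourier transform $\widehat\sigma\,T_k\eta$. Then
$\sigma\in M^{p,q}(\rdd)$ if and only if $(\|\sigma_{(k)}\|_p)_k\in\ell^q$.
We write $M^p=M^{p,p}$. We need the following facts \cite{CG03,Gr01}:
\begin{equation}\label{mod}
L^p\subseteq M^{p,\infty},\qquad
M^{p,\infty}*M^1\subseteq M^{p,1}\subseteq\Sigma^p,\qquad
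W(M^1,M^1)\subseteq M^1 .
\end{equation}
Moreover, $\cS\subseteq M^1$, and $M^1(\rd)$ is a Banach space on which the
time-frequency shifts are uniformly bounded.

\subsection{Symbol Classes and Deconvolution}

Fix an even $\theta\in C_c^\infty(\bR)$ with $\theta=1$ on $[-1,1]$ and
support in $[-2,2]$. Put $\Theta(z)=\prod_{i=1}^{2d}\theta(z_i)$. Define
$\psi_j,\chi_j\in\cS(\rdd)$ by
\[
\widehat\psi_0=\Theta,\qquad
\widehat\psi_j=\Theta(2^{-j}\cdot)-\Theta(2^{1-j}\cdot)\ \ (j\ge1),\qquad
\widehat\chi_j=\Theta(2^{-j-1}\cdot).
\]
Then $\chi_j*\psi_j=\psi_j$, and the spectrum of $\chi_j$ lies in
$Q_j=[-2^{j+2},2^{j+2}]^{2d}$. We write $\sigma_j=\psi_j*\sigma$, so that
$\sigma=\sum_j\sigma_j$ in $\cS'$.

\begin{definition}
A \emph{smooth symbol class} is a translation-invariant Fr\'echet space
$E$, continuously embedded in $\cS'(\rdd)$, with the following two
properties. For each $\sigma\in E$ the map $z\mapsto T_z\sigma\in E$ is
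$C^\infty$. For each continuous seminorm $q$ there are $N$ and a continuous
seminorm $q'$ with $q(T_z\sigma)\le\jp z^Nq'(\sigma)$.
\end{definition}

Examples are $\cS(\rdd)$, the H\"ormander classes $S^m_{\varrho,0}$ and the
Shubin classes $\Gamma^m_\varrho$ for $0\le\varrho\le1$, and the spaces
\[
W^{\infty,p}=\{\sigma:\partial^\beta\sigma\in L^p\ \forall\beta\},\qquad
\Sigma^p_\infty=\{\sigma:\partial^\beta\sigma\in\Sigma^p\ \forall\beta\}.
\]
By Taylor's formula, $\Sigma^p_\infty$ consists of the symbols of the
operators that are smooth in $\sch^p$. For $k\in\cS$ the integral
$k*\sigma=\int k(z)T_z\sigma\,dz$ converges in $E$, and
\begin{equation}\label{convE}
q(k*\sigma)\le\|\jp\cdot^Nk\|_1\,q'(\sigma).
\end{equation}

\begin{lemma}\label{decay}
If $\sigma$ belongs to a smooth symbol class $E$, then
$q(\sigma_j)=O(2^{-Mj})$ for every continuous seminorm $q$ and every $M$.
\end{lemma}

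\begin{proof}
For $j\ge1$ the $\widehat\psi_j$ are dilates of one test function that
vanishes near $0$. Hence $\psi_j=2^{-2Mj}\Delta^Mk_j$, where
$k_j=2^{2dj}k(2^j\cdot)$ for some $k\in\cS$. Apply \eqref{convE} to
$\sigma_j=2^{-2Mj}k_j*\Delta^M\sigma$.
\end{proof}

Suppose that $\Amb(\vf_2,\vf_1)$ has no zeros, and define $K_j$ by
\begin{equation}\label{Kj}
\widehat K_j=\widehat\chi_j/\Amb(\vf_2,\vf_1).
\end{equation}
If $K_j\in L^1$, then $K_j*W(\vf_2,\vf_1)=\chi_j$. The candidate for the
localization symbol of the operator with Weyl symbol $\sigma$ is therefore
\begin{equation}\label{cand}
a=\sum_{j\ge0}K_j*\sigma_j .
\end{equation}

\begin{lemma}\label{deconv}
Assume that all $K_j$ are integrable, that $\sigma\in\Sigma^p$, and that
\eqref{cand} converges in $L^p$. Then $a$ is the only solution in $L^p$ of
$a*W(\vf_2,\vf_1)=\sigma$.
\end{lemma}

\begin{proof}
Put $W=W(\vf_2,\vf_1)$. By \eqref{young} we have $\sigma_j\in L^p$, and
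$(K_j*\sigma_j)*W=\chi_j*\sigma_j=\sigma_j$. Summation and \eqref{young}
give $a*W=\sigma$. If $b\in L^p$ and $b*W=0$, then $b*\chi_j=0$ for all $j$,
so $b=0$.
\end{proof}

\subsection{Wiener's Lemmas}

Let $F\in L^1(\rdd)$. We use two classical facts \cite{RS}.

(W1) If $\widehat F(w)=0$, then $\inf\|k*F\|_1=0$, where $k$ runs over the
Schwartz functions with $\widehat k=1$ near $w$.

(W2) If $\widehat F$ has no zeros, then every Schwartz function with
compact spectrum lies in $F*L^1$.

\section{Ambiguity Functions with Slow Decay}

This section proves Theorem~\ref{window}. We start with $d=1$. The window
will be an infinite product, supported on a half-line, whose order of
vanishing at $0$ and at $\infty$ increases very slowly.

\subsection{A Family of Windows}

For $0<r\le1\le b$ put
\[
u_r(t)=\frac{t}{t+r},\qquad v_b(t)=\frac{b}{t+b}.
\]
Let $\cP$ be the set of functions that vanish for $t\le0$ and are given for
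$t>0$ by a finite product
\[
\vf=\prod_{i}u_{r_i}^{\delta_i}\,\prod_{k=1}^nv_{b_k},\qquad
\delta_i>0,\quad n\ge3 .
\]
We call $(\alpha,n)$, with $\alpha=\sum_i\delta_i\ge0$, the \emph{type} of
$\vf$. With principal powers, every factor is holomorphic for
$\operatorname{Re}\zeta>0$. For $\operatorname{Re}\zeta\ge0$ it is
continuous and bounded by $1$. Moreover,
\begin{equation}\label{size}
|\vf(\zeta)|\asymp\min(|\zeta|^\alpha,|\zeta|^{-n}),\qquad
\operatorname{Re}\zeta\ge0,
\end{equation}
with constants depending on $\vf$.

For a real window supported in $[0,\infty)$ put
\[
I_\vf(x,\omega)=\int_0^\infty\vf(t)\vf(t+x)e^{-i\omega t}\,dt,\qquad x\ge0 .
\]
The function $\Amb(\vf,\vf)$ is even in $x$, so \eqref{amb} gives
\begin{equation}\label{ambI}
\Amb(\vf,\vf)(x,\xi)=e^{-\pi i|x|\xi}I_\vf(|x|,2\pi\xi).
\end{equation}
Since $I_\vf(x,-\omega)=\overline{I_\vf(x,\omega)}$, we may assume
$\omega\ge0$. Set
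\[
\tau=\min(1,1/\omega),\qquad
J_\vf(x,\omega)=\frac{I_\vf(x,\omega)}{\tau\,\vf(\tau)\vf(x+\tau)} .
\]
We call $\vf\in\cP$ \emph{elliptic} if $\inf_{x,\omega\ge0}|J_\vf|>0$.

\begin{lemma}\label{base}
The window $\vf_0(t)=(1+t)^{-3}\mathbf 1_{(0,\infty)}(t)$ is elliptic.
\end{lemma}

\begin{proof}
The function $g(t)=\vf_0(t)\vf_0(t+x)$ is completely monotone. Hence
$g(t)=\int_0^\infty e^{-\lambda t}\,d\mu(\lambda)$ with $\mu\ge0$, and
$I_{\vf_0}=\int(\lambda+i\omega)^{-1}d\mu(\lambda)$. It follows that
\begin{align*}
\sqrt2\,|I_{\vf_0}|\ge\operatorname{Re}I_{\vf_0}-\operatorname{Im}I_{\vf_0}
&=\int\frac{\lambda+\omega}{\lambda^2+\omega^2}\,d\mu
\ge\int\frac{d\mu}{\lambda+\omega}\\
&=\int_0^\infty g(t)e^{-\omega t}\,dt\ge e^{-1}\tau g(\tau).\qedhere
\end{align*}
\end{proof}

For a product $m$ of factors as above define
\[
D_m(\zeta)=\frac{m(\zeta\tau)\,m(x+\zeta\tau)}{m(\tau)\,m(x+\tau)} .
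\]
Then $D_{\vf m}=D_\vf D_m$, and
\begin{equation}\label{Jrep}
J_\vf=\begin{cases}
\displaystyle\int_0^\infty D_\vf(s)e^{-i\omega s}\,ds,&\omega\le1,\\[3mm]
\displaystyle-i\int_0^\infty D_\vf(-is)e^{-s}\,ds,&\omega\ge1 .
\end{cases}
\end{equation}
The second formula comes from turning the path of integration to the
negative imaginary axis, which is allowed by \eqref{size}.

If $\operatorname{Re}w\ge0$ and $c\ge0$, then
$(|w|+c)/\sqrt2\le|w+c|\le|w|+c$. For $y\ge0$, $s>0$ and
$\zeta\in\{s,-is\}$ we therefore have
\begin{gather}
\frac{\min(1,s)}{\sqrt2}\le
\Big|\frac{u_r(y+\zeta\tau)}{u_r(y+\tau)}\Big|\le\sqrt2\,(1+s),\label{uest}\\
\Big|\frac{v_b(y+\zeta\tau)}{v_b(y+\tau)}\Big|\le2,\qquad
\Big|\frac{v_b(y+\zeta\tau)}{v_b(y+\tau)}-1\Big|\le\frac{1+s}{b}.\label{vest}
\end{gather}
Consequently, for $\vf$ of type $(\alpha,n)$,
\begin{equation}\label{Dest}
|D_\vf(-is)|\le2^\alpha4^n(1+s)^{2\alpha}.
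\end{equation}
If $\omega\le1$, then $\tau=1$ and $u_r(y+s)/u_r(y+1)\le2$. In this case
\begin{equation}\label{Dlow}
D_\vf(s)\le C_\vf(1+s)^{-3},\qquad D_{v_b}(s)\le4,\qquad
D_{u_r^\delta}(s)\le4\quad(\delta\le1).
\end{equation}

\subsection{Preservation of Ellipticity}

At high frequencies only the exponent $\alpha$ matters.

\begin{lemma}\label{high}
For every $A>0$ there is $c_A>0$ with the following property. If
$\vf\in\cP$ has type $(\alpha,n)$ with $\alpha\le A$, then there is
$\Omega\ge1$ such that $|J_\vf(x,\omega)|\ge c_A$ for $x\ge0$ and
$\omega\ge\Omega$.
\end{lemma}

\begin{proof}
For $0\le\alpha\le A$ and $0\le y\le\infty$ put
\[
M_\alpha(y)=\int_0^\infty s^\alpha
\Big(\frac{y-is}{y+1}\Big)^{\alpha}e^{-s}\,ds ,
\]
where the fraction equals $1$ for $y=\infty$. By dominated convergence $M$ is
continuous on $[0,A]\times[0,\infty]$.

We claim that $M$ has no zeros. At the endpoints,
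$|M_\alpha(0)|=\Gamma(2\alpha+1)$ and $M_\alpha(\infty)=\Gamma(\alpha+1)$. For
$0<y<\infty$ we use the following formula for Macdonald's function
\cite[\S7.3]{Wa}, valid for $\nu>-\frac12$ and $|\arg w|<\pi$:
\[
\mathsf K_\nu(w)=\Big(\frac{\pi}{2w}\Big)^{1/2}
\frac{e^{-w}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-s}s^{\nu-1/2}
\Big(1+\frac{s}{2w}\Big)^{\nu-1/2}ds .
\]
It shows that $M_\alpha(y)$ is a non-zero multiple of $\mathsf K_\nu(iy/2)$
with $\nu=\alpha+\frac12$. This in turn is a non-zero multiple of the Hankel
function $\mathsf J_\nu(y/2)-i\mathsf Y_\nu(y/2)$. The real Bessel functions
$\mathsf J_\nu(t)$ and $\mathsf Y_\nu(t)$ have no common positive zero,
because their Wronskian is $2/(\pi t)$. This proves the claim. We define
$c_A=\frac12\min|M|$.

Write $\vf(\zeta)=\zeta^\alpha e^{g(\zeta)}$, where $g'$ is bounded for
$\operatorname{Re}\zeta\ge0$. For $\omega\ge1$ we obtain
\[
D_\vf(-is)=(-is)^\alpha\Big(\frac{x\omega-is}{x\omega+1}\Big)^\alpha
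\exp\big(O((1+s)/\omega)\big),
\]
uniformly in $x$. By \eqref{Jrep}, \eqref{Dest} and dominated convergence,
$|J_\vf(x,\omega)|-|M_\alpha(x\omega)|\to0$ as $\omega\to\infty$, uniformly in
$x\ge0$.
\end{proof}

The point of the next lemma is that $\delta_0$ does not depend on the
parameters $r_i$ and $b_k$ already chosen.

\begin{lemma}\label{step}
For $A>0$ and $n\ge3$ there is $\delta_0(A,n)\in(0,1]$ such that the
following holds for every elliptic $\vf$ of type $(\alpha,n)$ with
$\alpha\le A$.

(i) There is $c>0$ such that $\inf|J_{\vf v_b}|\ge c$ for all sufficiently
large $b$.

(ii) For $0<\delta\le\delta_0(A,n)$ there is $c>0$ such that
$\inf|J_{\vf u_r^\delta}|\ge c$ for all sufficiently small $r$.
\end{lemma}

\begin{proof}
(i) Fix $s>0$ and $\zeta\in\{s,-is\}$. By \eqref{vest}, $D_{v_b}(\zeta)$ is
bounded by $4$ and tends to $1$ as $b\to\infty$, uniformly in $x$ and
$\omega$. By \eqref{Jrep}, \eqref{Dest}, \eqref{Dlow} and dominated
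convergence, $J_{\vf v_b}\to J_\vf$ uniformly.

(ii) Put $m=u_r^\delta$ with $\delta\le1$. The argument of $u_r$ is at most
$\pi/2$ in modulus. By \eqref{uest} we can therefore write
$D_m(-is)=e^{\delta L}$, where $|L|\le C(1+|\log s|)$ and
$|e^{\delta L}|\le2(1+s)^2$. Hence
\[
|D_m(-is)-1|\le C\delta\,(1+|\log s|)(1+s)^2
\]
with an absolute constant $C$. Together with \eqref{Dest} this gives
\[
|J_{\vf m}-J_\vf|\le C(A,n)\,\delta\qquad
\text{for }\omega\ge1,\ x\ge0,\ 0<r\le1 .
\]
Choose $\delta_0\le1$ with $C(A,n)\delta_0\le c_A/2$, and take $\Omega$ from
Lemma~\ref{high}. Then $|J_{\vf m}|\ge c_A/2$ for $\omega\ge\Omega$ and all
$r$.

For $\omega\le\Omega$ we have $|y+\zeta\tau|\ge s/\Omega$ and
$y+\tau\ge1/\Omega$. Since $|u_r(w)-1|\le r/|w|$, it follows that
$D_m(\zeta)\to1$ as $r\to0$, for fixed $s$ and uniformly in $x\ge0$ and
$\omega\le\Omega$. Dominated convergence shows that $J_{\vf m}\to J_\vf$
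uniformly on this set. Since $\vf$ is elliptic, the assertion follows.
\end{proof}

\subsection{Construction of the Window}

\begin{proof}[Proof of Theorem~\ref{window}]
Let $d=1$. Choose a continuous, strictly positive, rapidly decreasing
function $H$ on $[0,\infty)^2$ with $H(|x|,2\pi|\xi|)\ge h(x,\xi)$. By
Lemma~\ref{base}, $|I_{\vf_0}|$ is bounded below by a negative power of
$1+x+\omega$. So there is $\eps>0$ such that $\vf=\vf_0$ satisfies
\begin{equation}\label{keep}
\vf\text{ is elliptic}\quad\text{and}\quad|I_\vf|>\eps H\text{ on }[0,\infty)^2 .
\end{equation}

We claim that both operations of Lemma~\ref{step} preserve \eqref{keep} if
$b$ is large or $r$ is small. Let $m=v_b$ or $m=u_r^\delta$. On $(0,\infty)$
we have $v_b\ge v_1$ and $u_r\ge u_1$. Hence Lemma~\ref{step} and
\eqref{size} give
\[
|I_{\vf m}(x,\omega)|\ge c\,(1+x+\omega)^{-N},
\]
where $c$ and $N$ do not depend on the large parameter $b$ or the small
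parameter $r$. The right side exceeds $\eps H$ outside a fixed compact set.
On that compact set the strict inequality in \eqref{keep} persists, because
$\vf m\to\vf$ in $L^2$ and thus $I_{\vf m}\to I_\vf$ uniformly. This proves
the claim.

Suppose that $\vf_l$ has type $(l,l+3)$ and satisfies \eqref{keep}. Multiply
it by one factor $v_b$. Then multiply successively by $k$ factors
$u_r^{1/k}$, where $1/k\le\delta_0(l+1,l+4)$. By the claim, the parameters
can be chosen so that the resulting window $\vf_{l+1}$ of type $(l+1,l+4)$
satisfies \eqref{keep}.

The sequence $\vf_l$ decreases on $(0,\infty)$ to a function $\vf$. The
convergence also holds in $L^2$, so $|I_\vf|\ge\eps H>0$. By Vitali's theorem
$\vf$ extends holomorphically to $\operatorname{Re}\zeta>0$. Since all
factors are bounded by $1$, we have
\[
|\vf(\zeta)|\le|\vf_l(\zeta)|\le C_l\min(|\zeta|^l,|\zeta|^{-l-3})
\qquad\text{for every }l .
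\]
Cauchy's estimates on the discs $|\zeta-t|\le t/2$ show that all derivatives
of $\vf$ vanish to infinite order at $0$ and at $\infty$. Thus $\vf$, extended
by zero, is in $\cS(\bR)$. By \eqref{ambI}, the window $\eps^{-1/2}\vf$ has
the required properties.

For $d>1$ apply the one-dimensional result to
$h_1(w)=\sup_{|z|\ge|w|}h(z)^{1/d}$, $w\in\bR^2$. Then
$h(x,\xi)\le\prod_ih_1(x_i,\xi_i)$, and the $d$-fold tensor product of the
resulting window is as required.
\end{proof}

\section{The Range for Windows in $\cS$ and $M^1$}

\subsection{Schwartz Windows}

We first treat all smooth symbol classes at once.

\begin{theorem}\label{factor}
Let $E$ be a smooth symbol class and $\sigma^1,\sigma^2,\ldots\in E$. Then
there are a window $\vf\in\cS(\rd)$ and symbols $a^n\in E$ such that
$A_{a^n}^{\vf,\vf}$ has Weyl symbol $\sigma^n$ for every $n$.
\end{theorem}

\begin{proof}
Let $q_1\le q_2\le\cdots$ define the topology of $E$. By Lemma~\ref{decay}
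there are integers $0<j_1<j_2<\cdots$ such that
\[
q_k(\sigma^n_j)\le2^{-k^2j}\qquad\text{for }n\le k,\ j\ge j_k .
\]
Put $h_j=2^{-kj}$ for $j_k\le j<j_{k+1}$, and $h_j=1$ for $j<j_1$. This
sequence decreases, and $h_j=O(2^{-Mj})$ for every $M$. By
Theorem~\ref{window} there is $\vf\in\cS(\rd)$ with
$|\Amb(\vf,\vf)|\ge h_j$ on $Q_j$ for every $j$.

All derivatives of $\Amb(\vf,\vf)$ are bounded. The functions $K_j$ of
\eqref{Kj} are therefore in $\cS$ and satisfy
\[
\|\partial^\beta\widehat K_j\|_1\le C_\beta2^{2dj}h_j^{-|\beta|-1}.
\]
Using this for $|\beta|\le N+2d+2$ we obtain
\[
\|\jp\cdot^NK_j\|_1\le C_N2^{2dj}h_j^{-L},\qquad L=N+2d+3 .
\]
Fix $n$ and a continuous seminorm $q$, and take $N$ and $q'$ as in
\eqref{convE}. For all large $k$ and $j_k\le j<j_{k+1}$ we find
\[
q(K_j*\sigma^n_j)\le C\,2^{(2d+Lk-k^2)j}\le C\,2^{-j}.
\]
Hence $a^n=\sum_jK_j*\sigma^n_j$ converges in $E$. Convolution with the
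Schwartz function $W(\vf,\vf)$ is continuous on $\cS'$. Thus
$a^n*W(\vf,\vf)=\sum_j\chi_j*\sigma^n_j=\sigma^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma$ be the Weyl symbol of $T$. The implication
(i)$\Rightarrow$(ii) follows from $L^p\subseteq M^{p,\infty}$.

(ii)$\Rightarrow$(iii). By \eqref{mod},
$\partial^\beta\sigma=a*\partial^\beta W(\vf_2,\vf_1)\in\Sigma^p$ for all
$\beta$.

(iii)$\Rightarrow$(iv). By \eqref{young},
\[
\|\partial^\beta\sigma_j\|_p=\|\sigma_j*\partial^\beta\chi_j\|_p
\le\|\sigma_j\|_{\Sigma^p}\|\partial^\beta\chi_j\|_{\Sigma^1}.
\]
The last norm is bounded by a Schwartz seminorm of $\chi_j$, so it grows at
most like a power of $2^j$. Lemma~\ref{decay} with $E=\Sigma^p_\infty$ shows
that $\sum_j\|\partial^\beta\sigma_j\|_p<\infty$.

(iv)$\Rightarrow$(i) and the last assertion follow from
Theorem~\ref{factor} with $E=W^{\infty,p}$.
\end{proof}

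\rems\ 1. The algebra generated by countably many smooth operators has
countable dimension. It therefore lies in the range of a single
quantization $a\mapsto A_a^{\vf,\vf}$ with $\vf\in\cS(\rd)$.

2. No fixed pair of Schwartz windows represents all smooth operators with
bounded symbols. Let $V=\Amb(\vf_2,\vf_1)$, $z_n=(n,0,\dots,0)$, and
$c_n=|V(z_n)|^{1/2}+2^{-n}$. Then
$\sigma(w)=\sum_{n\ge1}c_ne^{2\pi i[z_n,w]}$ belongs to $W^{\infty,\infty}$.
Suppose that $\sigma=a*W(\vf_2,\vf_1)$ with $a\in L^\infty$. Averaging
$\sigma(w)e^{-2\pi i[z_n,w]}$ over large cubes gives
$c_n\le\|a\|_\infty|V(z_n)|$, which fails for large $n$.

\medskip

If we give up the Schwartz class, we obtain one positive quantization with
an exact composition law.

\begin{theorem}\label{fixed}
Let $\vf(t)=\prod_{i=1}^d(1+t_i)^{-3}\mathbf 1_{(0,\infty)}(t_i)$ and
$1\le p\le\infty$. Then $a\mapsto A_a^{\vf,\vf}$ is a bijection from
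$W^{\infty,p}$ onto the operators that are smooth in $\sch^p$. In
particular, for $a,b\in W^{\infty,\infty}$ there is a unique
$c\in W^{\infty,\infty}$ with
$A_a^{\vf,\vf}A_b^{\vf,\vf}=A_c^{\vf,\vf}$.
\end{theorem}

\begin{proof}
If $a\in W^{\infty,p}$, then $a*W(\vf,\vf)\in\Sigma^p_\infty$ by
\eqref{young}. For the converse we show that $\|K_j\|_1\le C2^{Nj}$ for some
$N$. Since $K_j$ is a tensor product, we may take $d=1$.

Let $V=\Amb(\vf,\vf)$. By Lemma~\ref{base}, $1/V$ is polynomially bounded.
The functions $I_\vf$, $\partial_xI_\vf$, $\partial_\omega I_\vf$ and
$\partial_x\partial_\omega I_\vf$ are bounded. By \eqref{ambI}, the weak
derivatives $\partial_xV$, $\partial_\xi V$ and $\partial_x\partial_\xi V$
are polynomially bounded functions. The Cauchy--Schwarz inequality and
Plancherel's theorem now give
\[
\|K_j\|_1\le C\sum_{k,l\in\{0,1\}}
\|\partial_x^k\partial_\xi^l\widehat K_j\|_2\le C2^{Nj}.
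\]

The symbol $\sigma$ of a smooth operator is in $W^{\infty,p}$ by
Theorem~\ref{main}. By Lemma~\ref{decay}, the series \eqref{cand} converges
in $W^{\infty,p}$. Lemma~\ref{deconv} completes the proof.
\end{proof}

\subsection{Windows in $M^1$}

The dyadic pieces of a symbol in $M^{p,1}$ need not decay at any prescribed
rate. We therefore use the uniform decomposition and adapt the synthesis
window to its pieces.

\begin{proof}[Proof of Theorem~\ref{sjo}]
By \eqref{mod}, every finite sum of the stated kind has its Weyl symbol in
$M^{p,1}$. Conversely, let $0\ne\sigma\in M^{p,1}$ and put
\[
c_k=\sum_{l\in\bZ^{2d}}\|\sigma_{(l)}\|_p\,\jp{k-l}^{-2d-1},\qquad
k\in\bZ^{2d}.
\]
Then $c\in\ell^1$, $c_k>0$, $c_k\ge\|\sigma_{(k)}\|_p$, and
$c_l\le C\jp{k-l}^{2d+1}c_k$ with $C=C(d)$. Let $L$ be a large integer. For
each coset $\Lambda$ of $L\bZ^{2d}$ in $\bZ^{2d}$ define
\[
f_\Lambda=\sum_{k\in\Lambda}c_k\,\rho(k)\gamma\in M^1(\rd),\qquad
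V_\Lambda=\Amb(f_\Lambda,\gamma).
\]
By \eqref{gauss}, for $k\in\Lambda$ we have
\[
V_\Lambda(k+z)=c_ke^{\pi i[k,z]}\big(e^{-\pi|z|^2/2}+r_k(z)\big),
\]
where
\[
r_k(z)=\sum_{l\in\Lambda\setminus\{k\}}\frac{c_l}{c_k}\,
e^{\pi i[l,k]+\pi i[l-k,z]}\,e^{-\pi|z+k-l|^2/2}.
\]

Choose $\tilde\eta\in C_c^\infty$ with $\tilde\eta=1$ near $\supp\eta$. On
$\supp\tilde\eta$, the function $r_k$ and its derivatives of order at most
$2d+2$ tend to $0$ as $L\to\infty$, uniformly in $k$ and $\sigma$. Fix
$L=L(d)$ so large that these derivatives are bounded by $1$ and
$|r_k(z)|\le\frac12e^{-\pi|z|^2/2}$ there. Let $K_{(k)}$ have Fourier
transform $T_k\tilde\eta/V_\Lambda$. Translating or modulating
$\widehat K_{(k)}$ does not change $\|K_{(k)}\|_1$. Hence
$\|K_{(k)}\|_1\le C/c_k$.

The functions $K_{(k)}*\sigma_{(k)}$ are thus bounded in $L^p$, and their
spectra lie in $k+\supp\eta$. Consequently
\[
a_\Lambda=\sum_{k\in\Lambda}K_{(k)}*\sigma_{(k)}\in M^{p,\infty}.
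\]
Multiplying $\widehat a_\Lambda$ by $V_\Lambda$ gives
$a_\Lambda*W(f_\Lambda,\gamma)=\sum_{k\in\Lambda}\sigma_{(k)}$. Therefore
$\sigma$ is the Weyl symbol of $\sum_\Lambda A_{a_\Lambda}^{\gamma,f_\Lambda}$,
a sum of $L^{2d}$ localization operators.
\end{proof}

\section{The Critical Smoothness for Windows in $L^2$}

We normalize the Bessel kernel by $\widehat G_s(z)=\jp z^{-s}$. The Weyl
symbols of $\sch^p_s$ form the space $G_s*\Sigma^p$. Recall that
$G_s\in L^1$, and that for $1<p\le\infty$
\begin{equation}\label{bessel}
G_s\in L^p\iff s>2d(1-1/p).
\end{equation}
By scaling, for every real $s$ the function with Fourier transform
$\jp z^{s}\widehat\psi_j(z)$ has $L^1$-norm $O(2^{js})$.

\subsection{Nearly Optimal Windows}

Let $d=1$ and $\frac12<\kappa<1$. For $0<\delta\le\frac14$ put
\[
f(t)=\jp{\delta t}^{-\kappa},\qquad
g(t)=t^{\kappa-1}e^{-t}\mathbf 1_{(0,\infty)}(t).
\]
Both functions are in $L^2(\bR)$. By \eqref{amb},
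$\Amb(f,g)=e^{-\pi ix\xi}U$, where
\[
U(x,\xi)=\int_0^\infty f(x+t)\,t^{\kappa-1}e^{-t}e^{-2\pi i\xi t}\,dt .
\]

\begin{lemma}\label{symb}
If $\delta$ is small enough, then $U$ is smooth and has no zeros, and for
all $k,l\ge0$
\[
|\partial_x^k\partial_\xi^l(1/U)(x,\xi)|\le
C_{k,l}\jp x^{\kappa-k}\jp\xi^{\kappa-l}.
\]
\end{lemma}

\begin{proof}
Let $\mu>0$ and let $n>\mu$ be an integer. If $|F^{(i)}(t)|\le Be^{t/2}$ for
$t\ge0$ and $0\le i\le n$, then
\begin{equation}\label{osc}
\Big|\int_0^\infty F(t)\,t^{\mu-1}e^{-t}e^{-2\pi i\xi t}\,dt\Big|
\le C_{\mu,n}B\jp\xi^{-\mu}.
\end{equation}
This is clear for $|\xi|\le1$. For $|\xi|>1$, cut the integral smoothly at
$t=1/|\xi|$. Estimate the first part directly, and integrate the second
part by parts $n$ times.

Since $|f'|\le\delta f$, the function $F(t)=f(x+t)-f(x)$ and its derivative
are bounded by $4\delta f(x)e^{t/2}$. Hence \eqref{osc} with $\mu=\kappa$ and
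$n=1$ gives
\[
\big|U(x,\xi)-f(x)\Gamma(\kappa)(1+2\pi i\xi)^{-\kappa}\big|
\le C\delta f(x)\jp\xi^{-\kappa},
\]
with $C$ independent of $\delta$. Fix $\delta$ so small that
$|U|\ge c\jp x^{-\kappa}\jp\xi^{-\kappa}$. Next apply \eqref{osc} to
$F(t)=f^{(k)}(x+t)$ with $\mu=\kappa+l$. This yields
$|\partial_x^k\partial_\xi^lU|\le C\jp x^{-\kappa-k}\jp\xi^{-\kappa-l}$. The
quotient rule completes the proof.
\end{proof}

In dimension $d$ we use the windows
\begin{equation}\label{pair}
\vf_1=g\otimes\cdots\otimes g,\qquad\vf_2=f\otimes\cdots\otimes f .
\end{equation}
The corresponding functions $K_j$ of \eqref{Kj} are in $\cS(\rdd)$.

\begin{lemma}\label{trace}
For the windows \eqref{pair} we have
\[
\|\widehat K_j\|_\infty\le C2^{2d\kappa j},\qquad
\|K_j\|_{\Sigma^1}\le C2^{d(2\kappa+1)j}.
\]
\end{lemma}

\begin{proof}
Both norms are multiplicative on tensor products, so let $d=1$. The first
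estimate follows from Lemma~\ref{symb}.

For the second, write $\theta(2^{-j-1}\cdot)=\sum_{l=0}^{j+1}\theta_l$, where
$\theta_0=\theta$ and $\theta_l=\theta(2^{-l}\cdot)-\theta(2^{1-l}\cdot)$.
Then $\widehat K_j$ is the sum, over $l,l'\le j+1$, of the functions
$e^{\pi ix\xi}b(x,\xi)$ with
\[
b(x,\xi)=\theta_l(x)\theta_{l'}(\xi)/U(x,\xi).
\]
Put $X=2^l$ and $\Xi=2^{l'}$. By Lemma~\ref{symb}, the functions
$(X\Xi)^{-\kappa}b(X\cdot,\Xi\cdot)$ form a bounded subset of
$C_c^\infty([-2,2]^2)$. The operator whose Weyl symbol has Fourier transform
$e^{\pi ix\xi}b$ has the integral kernel
\[
\int b(t-t',\xi)e^{2\pi i\xi t}\,d\xi
=(X\Xi)^\kappa\,\Xi\;H\Big(\frac{t-t'}{X},\,\Xi t\Big),
\]
where $H$ stays in a bounded subset of $\cS(\bR^2)$. The unitary changes of
variables $t=u/\Xi$ and $t'=-Xy$ turn this kernel into
\[
(X\Xi)^{\kappa+1/2}\,H\Big(y+\frac{u}{X\Xi},\,u\Big).
\]
Since $X\Xi\ge1$, the last factor again stays in a bounded subset of
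$\cS(\bR^2)$. Hence the trace norm is at most $C(X\Xi)^{\kappa+1/2}$.
Summation over $l$ and $l'$ proves the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
We may assume $\eps<2d$. Take the windows \eqref{pair} with
$\kappa=\frac12+\frac{\eps}{4d}$, and consider the map
$\sigma\mapsto K_j*\sigma$ from $\Sigma^p$ to $L^p$. By Lemma~\ref{trace} and
\eqref{young}, its norm is $O(2^{j(2d+\eps/2)})$ for $p=1$ and $p=\infty$. By
Plancherel's theorem it is $O(2^{j(d+\eps/2)})$ for $p=2$. Complex
interpolation gives the bound $O(2^{j(s_p+\eps/2)})$ for every $p$.

Let $s=s_p+\eps$ and $\sigma=G_s*\sigma'$ with $\sigma'\in\Sigma^p$. Then
$\|\sigma_j\|_{\Sigma^p}\le C2^{-js}\|\sigma'\|_{\Sigma^p}$. Thus
\eqref{cand} converges in $L^p$, and
\begin{equation}\label{bound}
\|a\|_p\le C\|\sigma'\|_{\Sigma^p}.
\end{equation}
Lemma~\ref{deconv} finishes the proof.
\end{proof}

These windows have two more properties. The second one is a quantitative
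form, for all Schatten classes, of the injectivity of the Berezin transform
studied in \cite{BG}. We list the windows in the order
$\mathcal BT(z)=\langle T\pi(z)\vf_1,\pi(z)\vf_2\rangle$.

\begin{corollary}\label{all}
For the windows just constructed the following holds.

(i) The map $a\mapsto\loc$ is a bijection from $\cS'(\rdd)$ onto the
continuous operators from $\cS(\rd)$ to $\cS'(\rd)$.

(ii) If $1\le p\le\infty$ and $T\in\sch^p$ has Weyl symbol $\sigma$, then
\[
\|G_{s_p+\eps}*\sigma\|_{\Sigma^p}\le C\|\mathcal BT\|_p .
\]
\end{corollary}

\begin{proof}
(i) By Lemma~\ref{symb} and its proof, $\Amb(\vf_2,\vf_1)$ and its
reciprocal are smooth, and all their derivatives are polynomially bounded.
So convolution with $W=W(\vf_2,\vf_1)$ is an automorphism of $\cS$ and of
$\cS'$. For $u,v\in\cS$ the function
\[
\overline{V_{\vf_1}u(z)}\,V_{\vf_2}v(z)=\langle W(v,u),T_zW\rangle
\]
is therefore in $\cS(\rdd)$. Hence the weak definition
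$\langle\loc u,v\rangle=\langle a,\overline{V_{\vf_1}u}\,V_{\vf_2}v\rangle$
makes sense for $a\in\cS'$, and it gives the Weyl symbol $a*W$. Now apply
the Schwartz kernel theorem.

(ii) Let $p'$ be the conjugate exponent and $s=s_p+\eps=s_{p'}+\eps$. For
$\sigma'\in\Sigma^{p'}$ write $G_s*\sigma'=a*W$ with $a\in L^{p'}$. The trace
duality gives
$\langle\sigma',G_s*\sigma\rangle=\langle a*W,\sigma\rangle
=\langle a,\mathcal BT\rangle$. Use \eqref{bound} and take the supremum over
$\|\sigma'\|_{\Sigma^{p'}}\le1$.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
Normalize $\|\vf_1\|_2=\|\vf_2\|_2=1$ and put $W=W(\vf_2,\vf_1)$. The pairs
$(a,\sigma')$ with $a*W=G_s*\sigma'$ form a closed subspace of
$L^p\times\Sigma^p$. By hypothesis it projects onto $\Sigma^p$. The open
mapping theorem shows that $a$ can always be chosen to satisfy
\eqref{bound}.

\emph{Case $p\ge2$.} Put $F=W*W(\gamma,\gamma)$, which is in $L^1$ by
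\eqref{young}. We first show that $\widehat F$ has no zeros. Fix $w\in\rdd$,
and choose $l\in\cS$ with
$\widehat l=1/(\widehat G_s\Amb(\gamma,\gamma))$ on the unit ball around $w$.
Let $k\in\cS$ satisfy $\widehat k=1$ near $w$. Take $b\in\cS\setminus\{0\}$
with spectrum in that ball and with $k*b=b$.

The symbol $\sigma'=b*l$ satisfies
$\|\sigma'\|_{\Sigma^p}\le\|b\|_p\|l\|_{\Sigma^1}$. Hence $G_s*b*l=a*W$ with
$\|a\|_p\le C\|b\|_p$, where $C$ does not depend on $k$ or $b$. Convolution
with $W(\gamma,\gamma)$ gives $b=a*F$, and thus $b=a*(k*F)$. It follows that
$1\le C\|k*F\|_1$ for all such $k$. By (W1), $\widehat F(w)\ne0$.

Now take $\sigma'=W\in\Sigma^1\subseteq\Sigma^p$. There is $a\in L^p$ with
$a*W=G_s*W$, so that $(a-G_s)*F=0$. By (W2), $a=G_s$. Hence $G_s\in L^p$, and
\eqref{bessel} gives $s>s_p$.

\emph{Case $p<2$.} Fix $q\in(p,2)$ and put $r=2q'$. For $R\ge1$ let
$e_1,\dots,e_N$ be the Hermite functions of degree at most $R^2$, so that
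$N\asymp R^{2d}$. Let $u=N^{-1/2}\sum_n\pm e_n$ with independent random
signs. For a unit vector $\vf$, the function $\sum_n|V_\vf e_n|^2$ is at most
$1$ and has integral $N$. Khintchine's inequality therefore gives
$\mathbb E\|V_\vf u\|_r^r\le CN^{1-r/2}$. Choose signs such that
$\|V_{\vf_i}u\|_r^r\le2CN^{1-r/2}$ for $i=1,2$. Then
\begin{equation}\label{spread}
\|V_{\vf_1}u\cdot V_{\vf_2}u\|_{q'}\le CN^{-1/q}\le CR^{-2d/q}.
\end{equation}

The position and momentum operators have norm $O(R)$ on the span of the
$e_n$. Hence $\|\rho(z)u-u\|_2\le CR|z|$. Let $T$ have Weyl symbol
$\chi_j*W(u,u)$. Then
\[
\langle Tu,u\rangle=\int\chi_j(z)|V_uu(z)|^2\,dz=1+O(R2^{-j}).
\]
Choose $j$ with $2^j\asymp R$ such that $|\langle Tu,u\rangle|\ge\frac12$.
Since $\chi_j=\psi_0+\dots+\psi_{j+1}$, the symbol of $T$ is $G_s*\sigma'$
with $\|\sigma'\|_{\Sigma^p}\le CR^s$. Thus $T=\loc$ with
$\|a\|_p\le CR^s$.

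Because $\chi_{j+1}*\chi_j=\chi_j$, we may replace $a$ by $\chi_{j+1}*a$. By
Young's inequality this symbol has $L^q$-norm at most $CR^{s+2d/p-2d/q}$.
H\"older's inequality and \eqref{spread} yield
\[
\tfrac12\le|\langle Tu,u\rangle|\le CR^{\,s+2d/p-4d/q}.
\]
Let first $R\to\infty$ and then $q\to p$. We obtain $s\ge2d/p=s_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(iii)]
For a bounded operator $X$ write $\alpha_zX=\pi(z)X\pi(z)^*$ and
$\Phi X=\int G_{2d}(z)\alpha_zX\,dz$. Let $(Y_k)$ be dense in the unit ball
of $B(L^2)$ for the weak operator topology. Let $(k_n)$ be a sequence in
which every index occurs infinitely often, and let $P_n$ be multiplication
by the indicator function of $[-n,n]^d$. Choose $z_n=(x_n,0)$ such that the
cubes $x_n+[-n,n]^d$ are disjoint. Then
\[
X_0=\sum_n\alpha_{z_n}(P_nY_{k_n}P_n)
\]
is a contraction, and $P_n(\alpha_{-z_n}X_0)P_n=P_nY_{k_n}P_n$. Hence the
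translates $\alpha_zX_0$ are weakly dense in the unit ball.

Suppose that $\Phi X_0=\loc$ with $a\in L^\infty$ and
$\vf_1,\vf_2\in L^2$. Consider the set of contractions $X$ such that
$\Phi X=A_b^{\vf_1,\vf_2}$ for some $b$ with $\|b\|_\infty\le\|a\|_\infty$.
This set contains $X_0$ and is invariant under all $\alpha_z$. It is also
weakly closed. Indeed, the weak topology on the unit ball is metrizable,
$\Phi$ is weakly continuous there by dominated convergence, and
$b\mapsto A_b^{\vf_1,\vf_2}$ is continuous from the weak-$*$ compact balls of
$L^\infty$ to the weak operator topology.

So the set contains every contraction, and the pair $\vf_1,\vf_2$ represents
all of $\sch^\infty_{2d}$. This contradicts part (ii). Hence $T=\Phi X_0$ has
the asserted property.
\end{proof}

\rems\ Three questions remain open here. We do not know whether a single
localization operator suffices in Theorem~\ref{sjo}. We have not decided
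the endpoint $s=s_p$ for $p<2$. Finally, the proof of
Theorem~\ref{sharp}(i) uses two different windows, whereas
Theorems~\ref{main} and~\ref{fixed} use one; we have not proved the sharp
exponent under the constraint $\vf_1=\vf_2$.

\begin{thebibliography}{99}

\bibitem{BG} D.~Bayer and K.~Gr\"ochenig, Time-frequency localization
operators and a Berezin transform, \emph{Integral Equations Operator Theory}
82 (2015), 95--117.

\bibitem{Co} L.~A. Coburn, On the Berezin--Toeplitz calculus, \emph{Proc.
Amer. Math. Soc.} 129 (2001), 3331--3338.

\bibitem{CG03} E.~Cordero and K.~Gr\"ochenig, Time-frequency analysis of
localization operators, \emph{J. Funct. Anal.} 205 (2003), 107--131.

\bibitem{CG06} E.~Cordero and K.~Gr\"ochenig, Symbolic calculus and Fredholm
property for localization operators, \emph{J. Fourier Anal. Appl.} 12
(2006), 371--392.

\bibitem{Cor} H.~O. Cordes, On pseudodifferential operators and smoothness
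of special Lie-group representations, \emph{Manuscripta Math.} 28 (1979),
51--69.

\bibitem{DM} J.~Dixmier and P.~Malliavin, Factorisations de fonctions et de
vecteurs ind\'efiniment diff\'erentiables, \emph{Bull. Sci. Math.} 102
(1978).

\bibitem{Fu} R.~Fulsche, Correspondence theory on $p$-Fock spaces with
applications to Toeplitz algebras, \emph{J. Funct. Anal.} 279 (2020),
108661.

\bibitem{FvL} R.~Fulsche and L.~van Luijk, Heisenberg-smooth operators from
the phase space perspective, arXiv:2410.00458.

\bibitem{Gr01} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency
Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{Gr11} K.~Gr\"ochenig, Representation and approximation of
pseudodifferential operators by sums of Gabor multipliers, arXiv:0908.2051.

\bibitem{GJM} K.~Gr\"ochenig, P.~Jaming and E.~Malinnikova, Zeros of the
Wigner distribution and the short-time Fourier transform, \emph{Rev. Mat.
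Complut.} 33 (2020), 723--744.

\bibitem{KLSW} J.~Kiukas, P.~Lahti, J.~Schultz and R.~F. Werner,
Characterization of informational completeness for covariant phase space
observables, \emph{J. Math. Phys.} 53 (2012), 102103.

\bibitem{LS} F.~Luef and E.~Skrettingland, Convolutions for localization
operators, \emph{J. Math. Pures Appl.} 118 (2018), 288--316.

\bibitem{PV} H.~Petzeltov\'a and P.~Vrbov\'a, Factorization in the algebra
of rapidly decreasing functions on $R_n$, \emph{Comment. Math. Univ.
Carolin.} 19 (1978), 489--499.

\bibitem{RS} H.~Reiter and J.~D. Stegeman, \emph{Classical Harmonic Analysis
and Locally Compact Groups}, 2nd ed., Oxford University Press, 2000.

\bibitem{Sh} M.~A. Shubin, \emph{Pseudodifferential Operators and Spectral
Theory}, 2nd ed., Springer, Berlin, 2001.

\bibitem{To21} J.~Toft, Wick and anti-Wick characterizations of linear
operators on spaces of power series expansions, arXiv:2103.06000.

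\bibitem{Vo} J.~Voigt, Factorization in some Fr\'echet algebras of
differentiable functions, \emph{Studia Math.} 77 (1984), 333--348.

\bibitem{Wa} G.~N. Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{We} R.~Werner, Quantum harmonic analysis on phase space, \emph{J.
Math. Phys.} 25 (1984), 1404--1411.

\bibitem{Xia} J.~Xia, Localization and the Toeplitz algebra on the Bergman
space, \emph{J. Funct. Anal.} 269 (2015), 781--814.

\end{thebibliography}

\end{document}
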